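# Structural definitions on syntax modulo equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hirschowitz and Lafont proved that a structurally recursive definition on a freely generated syntax induces a monad distributive law. They left open the case of a syntax subject to equations. We extend their theorem to arbitrary accessible basic monads and to nested recursive calls. The one condition is that unfolding the definition on both sides of each equation gives equal results; under injectivity hypotheses, this is also necessary. We then exhibit a well-defined auxiliary function that no distributive law with constant-free auxiliary monad can express, and give an exact criterion for admissibility that needs no such law. It covers the differential λ-calculus with its equations. Finally, when equations never identify open terms with closed ones, we show that every admissible monad morphism on a presheaf category is a quotient of one arising from a distributive law.

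## 1 Introduction

*Motivation.* Hirschowitz and Lafont [12] describe a syntax with auxiliary functions by an **admissible** monad morphism $S\to R$, that is, one for which $S\emptyset\to R\emptyset$ is invertible. Their main theorem builds such morphisms layer by layer. It starts from a distributive law $TS\to ST$ with $S=\Sigma^*$ free and $T\emptyset\cong\emptyset$, and from a recursive definition

$$\Gamma(\Sigma X,Y)\to ST(\Gamma(X,STY)+X+Y)\tag{1}$$

of a new operation. It produces a distributive law $US\to SU$, where $U=T\oplus\Gamma_S^*$ and $\Gamma_SZ=\Gamma(Z,SZ)$.

Freeness of $S$ excludes **severe** equations, i.e., equations between basic terms. The differential λ-calculus [8] has two, and is treated in [12] only with these equations omitted. Handling them is the first open problem in [12, §6].

*Contributions.* We solve this problem as follows.

1. We prove the main theorem of [12] for any accessible monad $S$, presented by operations and equations, provided the definition **respects** the equations (Theorem 3.6). This condition is checked once per equation, on generic variables. It is necessary in what we call the tame case. The theorem also allows nested recursive calls and infinitary arities.
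2. For free $S$ on a presheaf category, we relax the assumption that $\Gamma$ is cocontinuous in its first argument. This allows simultaneous recursion on several arguments (Theorem 3.12).
3. One would like the theorem to hold whenever the function is well defined on the quotient syntax. We disprove this, even allowing an arbitrary constant-free auxiliary monad (Proposition 4.1). In its place we give a necessary and sufficient condition for a definition to extend an arbitrary admissible morphism (Theorem 4.2), and apply it to the differential λ-calculus. We also show that no effective proof system captures this condition.
4. We prove a converse to the basic construction of [12]. If $S$ is a monad on a presheaf category that keeps closed and open terms apart, then every admissible morphism out of $S$ is a quotient of one given by a distributive law (Theorem 5.2).

*Plan.* In §2 we fix terminology and prove a lifting lemma. The main theorem is in §3, admissibility is studied in §4, and the converse in §5. We conclude in §6. Two proofs are deferred to appendices.

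*Related work.* Our setting, including the monad $T\oplus\Gamma_S^*$ and the use of a right adjoint to $\Gamma(-,Y)$, comes from [12]. Our proofs do not rely on the theorems of that paper.

Bonsangue et al. [5] and Dahlqvist et al. [7] descend a law $TS\to ST$ along a quotient of $T$. We quotient $S$, and our auxiliary monad itself changes with $S$. Fujii et al. [10] construct laws on sets from substructural conditions on two given monads. Rosset et al. [17] relate laws on sets to composite theories and rewriting. Substitution modulo equations is treated in [2, 9].

Our recursion scheme combines generalised folds [4], paramorphisms [16] and Mendler-style recursion [18]. Viewing an operation as a section of an algebra imitates the description of derivations by dual numbers. Admissibility is close to sufficient completeness and consistency in algebraic specification [11], and well-definedness of recursion on bags and sets was studied in [6]. The construction in §5 adapts the sum of a monad with a free monad [13]. Proposition 4.1 identifies variables in the manner of known no-go theorems [19].

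*Notation and prerequisites.* The category $\mathbf C$ is locally presentable, and all functors and monads are accessible. We write $F^*$ for the free monad on $F$, and $\oplus$ for the coproduct of monads. Undecorated $\eta,\mu$ belong to $S$. An "$R$-morphism" is a morphism of $R$-algebras. We use three standard facts.

* **(F1)** [1, 14] The $R$-algebras equipped with an $F$-algebra structure are the algebras of $R\oplus F^*$. Those satisfying an equation $u_A=v_A\colon GA\to A$, with $u,v$ natural in the algebra $A$, are again the algebras of an accessible monad.
* **(F2)** [13] The object $(R\oplus F^*)W$ is the initial algebra of $Z\mapsto R(FZ+W)$. Its structure map is the $R$-morphism extending the $F$-algebra structure and the unit.
* **(F3)** [3] Distributive laws $TS\to ST$ correspond to liftings of the monad $S$ to $T$-algebras. The $ST$-algebras are the algebras of the lifted monad. In particular, $SZ$ is the free $ST$-algebra on a $T$-algebra $Z$.

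## 2 Equations and distributive laws

### 2.1 Severe and benign equations

Fix an endofunctor $\Sigma$ and **severe equations** $E$, given by natural transformations $l,r\colon G\to\Sigma^*$. A $\Sigma$-algebra $A$ **satisfies** $E$ if the induced map $\Sigma^*A\to A$ coequalises $l_A$ and $r_A$. Let $S$ be the monad of such algebras. Every monad has such a presentation: take $\Sigma=S$, with the two algebra axioms as equations.

As in [12], a monad $T$ is **constant-free** if $T\emptyset$ is initial. In that case, any distributive law $TS\to ST$ makes $S\to ST$ admissible.

Equations on $R$-algebras are **benign** if the initial $R$-algebra satisfies them. This algebra then remains initial among those satisfying the equations, so the quotient morphism is admissible. Admissible morphisms compose.

### 2.2 A lifting lemma

All our distributive laws come from one lemma. Consider a distributive law $TS\to ST$, endofunctors $F,K$, and a natural transformation $\kappa\colon K\to FS$. Put $U=T\oplus K^*$.

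Let $\mathcal M$ be a full subcategory of the category of $ST$-algebras $M$ equipped with a map $e\colon FM\to M$. Writing $\bar a\colon SM\to M$ for the $S$-algebra structure, define a functor $V$ from $\mathcal M$ to $U$-algebras by

$$V(M,e)=(M,\;e\circ F\bar a\circ\kappa_M),$$

keeping the $T$-algebra structure.

**Lemma 2.1.** *Suppose that for each $U$-algebra $(Z,c\colon KZ\to Z)$ there is a map $e_Z$, with $(SZ,e_Z)\in\mathcal M$, such that:*

* *(L1) $e_Z\circ\kappa_Z=\eta_Z\circ c$;*
* *(L2) for $(M,e)\in\mathcal M$, every $ST$-morphism $h\colon SZ\to M$ with $h\circ e_Z\circ\kappa_Z=e\circ Fh\circ\kappa_Z$ is an $F$-morphism.*

*Then $Z\mapsto V(SZ,e_Z)$ lifts the monad $S$ to $U$-algebras. The composite monad $SU$ is the monad of free $\mathcal M$-objects. If $T\emptyset$ and $K\emptyset$ are initial, then $U$ is constant-free.*

*Proof.* By (F3), $T$-morphisms $g\colon Z\to M$ correspond to $ST$-morphisms $h=\bar a\circ Sg$. By (L1) and naturality of $\kappa$,

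$$h\circ e_Z\circ\kappa_Z=g\circ c,\qquad e\circ Fh\circ\kappa_Z=(e\circ F\bar a\circ\kappa_M)\circ Kg.$$

So by (L2), $h$ is a morphism of $\mathcal M$ iff $g$ is a $U$-morphism $Z\to V(M,e)$.

Thus $Z\mapsto(SZ,e_Z)$ is left adjoint to $V$, with unit $\eta$ and counit $\bar a$. The induced monad acts on morphisms as $S$ and has multiplication $\mu$, so it lifts $S$. Composing with the free $U$-algebra adjunction gives the second claim.

If $T\emptyset$ and $K\emptyset$ are initial, then $\emptyset$ is a $U$-algebra and every map from it to a $U$-algebra is a morphism. Hence $U\emptyset\cong\emptyset$. ∎

## 3 Structural laws modulo equations

### 3.1 On a simple example

Let $S$ be the monad of monoids with a set of constants $a$, called letters. Define reversal with an accumulator by

$$\mathit{rev}(\varepsilon,y)=y,\qquad \mathit{rev}(a,y)=a\cdot y,\qquad \mathit{rev}(x\cdot x',y)=\mathit{rev}(x',\mathit{rev}(x,y)).$$

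Here $S$ is not free, and the last clause is not of the form (1).

Write $\varphi(x,y)$ for a call on a variable $x$. Unfolding the clauses on either side of the associativity axiom gives $\varphi(x'',\varphi(x',\varphi(x,y)))$. The unit axioms behave likewise.

Equivalently, for any $S$-algebra $A$, the clauses define operations on pairs $(x,\varphi)\in A\times A^A$, with product $(x,\varphi)\cdot(x',\varphi')=(x\cdot x',\varphi'\circ\varphi)$. These operations satisfy the monoid axioms. A solution of the clauses on $A$ is a homomorphic section of the projection $A\times A^A\to A$. When $A$ is free, such a section may be prescribed arbitrarily on generators. This observation drives the general proof.

### 3.2 The abstract case

Fix a monad morphism $S\to R$, so that each $R$-algebra $A$ has a $\Sigma$-algebra structure $a\colon\Sigma A\to A$ satisfying $E$. Fix also a functor $\Gamma\colon\mathbf C^2\to\mathbf C$, cocontinuous in its first argument.

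**Definition 3.1.** An **$X$-environment** is an $R$-algebra $A$ with maps $x\colon X\to A$ and $\varphi\colon\Gamma(X,A)\to A$. A morphism of $X$-environments is an $R$-morphism $h$ with $hx=x'$ and $h\varphi=\varphi'\circ\Gamma(X,h)$.

The free $X$-environment on $Y$ is

$$B(X,Y)=(R\oplus\Gamma(X,-)^*)(X+Y).$$

It is functorial in both variables. For an $X$-environment $A$ and a map $y\colon Y\to A$, let $y^\sharp\colon B(X,Y)\to A$ be the morphism extending $y$.

**Definition 3.2.** A **structural law** over $R$ is a natural transformation $d_{X,Y}\colon\Gamma(\Sigma X,Y)\to B(X,Y)$. For an $X$-environment $(A,x,\varphi)$, put

$$d[x,\varphi]=\mathrm{id}_A^\sharp\circ d_{X,A}\colon\Gamma(\Sigma X,A)\to A.$$

Thus a recursive call must have its main argument in $X$, while its other arguments may contain further calls. For $R=ST$, the codomain of (1) maps canonically to $B(X,Y)$, so the laws of [12] are a special case.

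**Lemma 3.3.**

1. *For $u\colon X'\to X$, we have $d[xu,\varphi\circ\Gamma(u,A)]=d[x,\varphi]\circ\Gamma(\Sigma u,A)$.*
2. *For a morphism $h\colon(A,x,\varphi)\to(A',x',\varphi')$, we have $h\circ d[x,\varphi]=d[x',\varphi']\circ\Gamma(\Sigma X,h)$.*

*Proof.* The evaluation map of the restricted environment is $\mathrm{id}_A^\sharp\circ B(u,A)$, and $h\circ\mathrm{id}_A^\sharp=\mathrm{id}_{A'}^\sharp\circ B(X,h)$. In each case, both sides are morphisms of environments that agree on generators. Now use naturality of $d$. ∎

The cocontinuous functor $\Gamma(-,A)$ has a right adjoint $H_A$. Put

$$PA=A\times H_AA.$$

Maps $X\to PA$ correspond to $X$-environment structures on $A$, and we write them $\langle x,\varphi\rangle$. By Lemma 3.3(1) and the Yoneda lemma, there is a unique $\Sigma$-algebra structure $p\colon\Sigma PA\to PA$ such that

$$p\circ\Sigma\langle x,\varphi\rangle=\langle a\circ\Sigma x,\;d[x,\varphi]\rangle.\tag{2}$$

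The projection $PA\to A$ is a $\Sigma$-morphism.

**Definition 3.4.** An **augmented algebra** is an $R$-algebra $A$ with a map $e\colon\Gamma(A,A)\to A$ such that

$$e\circ\Gamma(a,A)=d[\mathrm{id},e].$$

Equivalently, $\langle\mathrm{id},e\rangle\colon A\to PA$ is a $\Sigma$-morphism. Morphisms are $R$-morphisms commuting with $e$.

By (F1) and Lemma 3.3, augmented algebras are the algebras of a monad $R_d$. For laws of the form (1), they are the augmented algebras of [12, §4.3].

Any $v=\langle x,\varphi\rangle\colon X\to PA$ extends to a $\Sigma$-morphism $\bar v=\langle\bar x,\bar\varphi\rangle\colon\Sigma^*X\to PA$. Take $A=B(X,Y)$ and restrict $\bar\varphi$ along $Y\to B(X,Y)$. This gives the **unfolding**

$$\hat d_{X,Y}\colon\Gamma(\Sigma^*X,Y)\to B(X,Y).$$

**Definition 3.5.** The law $d$ **respects** $E$ if, for all $X$ and $Y$,

$$\hat d_{X,Y}\circ\Gamma(l_X,Y)=\hat d_{X,Y}\circ\Gamma(r_X,Y).$$

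For finite first-order data, this is a finite list of equations in the theory of $R$ extended with free function symbols.

#### 3.2.1 Main result

Let now $R=ST$ come from a distributive law $\delta\colon TS\to ST$, and put $U=T\oplus\Gamma_S^*$. In §2.2, take

$$FZ=\Gamma(Z,Z),\qquad K=\Gamma_S,\qquad\kappa_Z=\Gamma(\eta_Z,SZ),$$

and let $\mathcal M$ consist of the augmented algebras. Then $V(A,e)=(A,e\circ\Gamma(A,\bar a))$.

A distributive law $US\to SU$ **implements** $d$ if its lifting sends each $U$-algebra $Z$ to $V(SZ,e)$, for some augmented structure $e$ on the $R$-algebra $SZ$.

The unit $X\to R_dX$ extends to a $U$-morphism $UX\to VR_dX$, and hence to a **comparison** $R$-morphism $SUX\to R_dX$.

We call the data **tame** if:

* $\mathbf C$ is a presheaf category, $G$ preserves epimorphisms, and $\eta^T$ is monic;
* monomorphisms are preserved by $S$, by $T$, by each $\Gamma(-,Y)$, and by $\Gamma(X,-)$ for representable $X$.

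On sets, this only asks that $T$ have an algebra with at least two elements and that $\Gamma(1,-)$ preserve injections.

**Theorem 3.6.** *Let $S$ be presented by $(\Sigma,E)$, let $\delta\colon TS\to ST$ be a distributive law, and let $d$ be a structural law over $ST$. Consider the conditions:*

* *(a) $d$ respects $E$;*
* *(b) some distributive law $US\to SU$ implements $d$;*
* *(c) the comparison $SUX\to R_dX$ is invertible for all $X$.*

*Then (a) implies (b), and (b) is equivalent to (c). For tame data, all three are equivalent.*

*When (b) holds, the implementing law is unique and $SU\cong R_d$ as monads. If moreover $T$ is constant-free, then so is $U$, and $S\to SU$ is admissible.*

When $E$ is empty, (a) is vacuous. We then recover the main theorem of [12] and its description of $SU$-algebras. Accessibility also accommodates the arity $X\times Y^{\mathbb N}$ of De Bruijn substitution [12, §4.6], which is not finitary.

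#### 3.2.2 Proof

We begin with an induction principle.

**Lemma 3.7.** *Let $W$ be $\Sigma^*Z$ or $SZ$. Let $v\colon W\to PA$ and $v'\colon W\to PA'$ be $\Sigma$-morphisms, and let $h\colon A\to A'$ be an $R$-morphism. If $h$ is a morphism between the $Z$-environments obtained by restricting $v,v'$ along the unit, then it is a morphism of $W$-environments.*

*Proof.* Call $u\colon X\to W$ *good* if $h$ is a morphism of $X$-environments $(A,vu)\to(A',v'u)$. This says that $u$ equalises two fixed maps $W\rightrightarrows A'\times H_AA'$. Let $m\colon W_0\to W$ be their equaliser, and let $w$ be the $\Sigma$-algebra structure of $W$.

Since $m$ is good, so is $w\circ\Sigma m$, by (2) and Lemma 3.3(2). Hence $W_0$ is a $\Sigma$-subalgebra of $W$. It satisfies $E$ if $W$ does, because $m$ is monic.

The unit of $W$ factors through $m$, so freeness gives a section of $m$. Thus $m$ is invertible and $\mathrm{id}_W$ is good. ∎

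**Corollary 3.8.** *Suppose the free $S$-algebra structure of $SZ$ extends to an augmented algebra $(SZ,e)$, and let $(A',e')$ be another augmented algebra. An $R$-morphism $h\colon SZ\to A'$ is a morphism of augmented algebras as soon as*

$$h\circ e\circ\Gamma(\eta_Z,SZ)=e'\circ\Gamma(h\eta_Z,h).$$

*Proof.* Apply Lemma 3.7 to $v=\langle\mathrm{id},e\rangle$ and $v'=\langle\mathrm{id},e'\rangle\circ h$. ∎

**Lemma 3.9.** *For any $X$-environment $(A,x,\varphi)$ and any $y\colon Y\to A$,*

$$\bar\varphi\circ\Gamma(\Sigma^*X,y)=y^\sharp\circ\hat d_{X,Y}.\tag{3}$$

*Consequently, $d$ respects $E$ iff $PA$ satisfies $E$ for every $R$-algebra $A$.*

*Proof.* By Lemma 3.7, $y^\sharp$ is a morphism of $\Sigma^*X$-environments. Restricting along $Y\to B(X,Y)$ gives (3).

Suppose $d$ respects $E$, and take $y=\mathrm{id}_A$. Then (3) gives $\bar\varphi\circ\Gamma(l_X,A)=\bar\varphi\circ\Gamma(r_X,A)$. Also $\bar xl_X=\bar xr_X$, since $A$ satisfies $E$. So $\bar vl_X=\bar vr_X$ for every $v\colon X\to PA$. Taking $v=\mathrm{id}_{PA}$ shows that $PA$ satisfies $E$.

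For the converse, take $A=B(X,Y)$. ∎

*Proof of Theorem 3.6.* Call a $U$-algebra $(Z,c)$ *solvable* if the $R$-algebra $SZ$ has an augmented structure $e_Z$ with

$$e_Z\circ\Gamma(\eta_Z,SZ)=\eta_Z\circ c.\tag{4}$$

Corollary 3.8, applied with $h=\mathrm{id}$, shows that $e_Z$ is unique. Equation (4) is (L1), and the same corollary gives (L2). Moreover, $K\emptyset=\Gamma(\emptyset,S\emptyset)$ is initial.

So if all $U$-algebras are solvable, Lemma 2.1 yields (b), (c), the isomorphism $SU\cong R_d$ and the claim about constant-freeness. We show that each of the three conditions implies solvability.

*Assume (a).* By Lemma 3.9, $P(SZ)$ is an $S$-algebra. Hence $\langle\eta_Z,\eta_Zc\rangle\colon Z\to P(SZ)$ extends to a $\Sigma$-morphism $SZ\to P(SZ)$. Its first component is an $S$-morphism extending $\eta_Z$, hence the identity. Its second component is the required $e_Z$.

*Assume (b).* The unit $\eta_Z\colon Z\to V(SZ,e)$ is a $U$-morphism. Therefore

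$$\eta_Zc=e\circ\Gamma(SZ,\mu_Z)\circ\Gamma(\eta_Z,S\eta_Z)=e\circ\Gamma(\eta_Z,SZ).$$

So $Z$ is solvable and $e=e_Z$. This also proves that the lifting, and hence the law, is unique.

*Assume (c).* Transport the augmented structure of $R_dX$ to $SUX$. Equation (4) for $UX$ then says that $UX\to VR_dX$ commutes with $c$, which it does. So free $U$-algebras are solvable.

A general $U$-algebra $\zeta\colon UZ\to Z$ is a coequaliser of $U$-morphisms $UUZ\rightrightarrows UZ$, and this coequaliser is split in $\mathbf C$. By (4) and Corollary 3.8, $S$ sends this pair to morphisms of augmented algebras. Monadicity then makes $SZ$ an augmented algebra and $S\zeta$ a morphism. The underlying $R$-algebra is the usual one, because $S\zeta$ is a split epimorphism. Finally, (4) for $Z$ follows from (4) for $UZ$ by cancelling the split epimorphism $\Gamma(\zeta,S\zeta)$.

It remains to show that (b) implies (a) for tame data. This is done in Appendix A. ∎

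**Example 3.10.** The definition in §3.1 respects the monoid axioms, so it yields a distributive law. Now add commutativity to $E$. The data are tame, and $PA$ is not commutative when $A$ has at least two elements. So no distributive law implements the definition, although $\mathit{rev}(x,y)=x\cdot y$ solves it on $S\emptyset$.

**Remark 3.11.** The implication from (b) to (a) does need some hypothesis. On $\mathbf{Set}^2$, let $S$ have one idempotent commutative operation $*$ on the first sort. Let $T$ collapse that sort to at most one element. Then $SZ\cong Z$ for each $T$-algebra $Z$, which gives $\delta$.

Define a map from the first sort to the second by $f(x*x')=f(x)$. Every $U$-algebra is solvable. But (a) fails, because $\varphi(x)\ne\varphi(x')$ in $B(X,Y)$ for distinct $x,x'$ in $X$.

### 3.3 Recursion on several arguments

A clause such as $\min(sx,sy)=s(\min(x,y))$ has arity $\Gamma(X,Y)=X\times X$, which is not cocontinuous. Definitions 3.1 and 3.2, Lemma 3.3, and the equation defining augmented algebras still make sense. Without severe equations, the theorem persists for a different auxiliary monad.

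**Theorem 3.12.** *Let $\mathbf C$ be a presheaf category, let $S=\Sigma^*$ with $\Sigma$ finitary, and let $TS\to ST$ be a distributive law. Instead of cocontinuity, assume that each $\Gamma(-,Y)$ preserves $\emptyset$ and filtered colimits, and that*

$$\Gamma(X+X',Y)=\Gamma(X',Y)+\Gamma^\circ(X,X',Y)$$

*for a subfunctor $\Gamma^\circ$, the first injection being $\Gamma(\mathit{in}_2,Y)$. Put $KZ=\Gamma^\circ(Z,\Sigma SZ,SZ)$ and $U=T\oplus K^*$.*

*Then every structural law $d$ over $R=ST$ induces a distributive law $US\to SU$ with $SU\cong R_d$. If $T$ is constant-free, so is $U$.*

The proof is in Appendix B. For cocontinuous $\Gamma$, we get back $K=\Gamma_S$. For $\Gamma(X,Y)=X\times X$, the set $KZ$ consists of the calls in which at least one argument is a generator.

## 4 Admissibility without distributive laws

### 4.1 On a simple example

The failure in Example 3.10 might be blamed on the choice of $U$. In the next example, no choice works.

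Take two sorts $\mathbf n,\mathbf b$, basic operations

$$0\colon\mathbf n,\qquad s\colon\mathbf n\to\mathbf n,\qquad t\colon\mathbf b,\qquad k\colon\mathbf n\times\mathbf n\to\mathbf b,$$

and the equation $k(x,x)=t$. Define three successive layers:

$$\begin{aligned}
\mathit{pred}(0)&=0, & \mathit{pred}(sx)&=x,\\
x\ominus0&=x, & x\ominus sy&=\mathit{pred}(x\ominus y),\\
f(t)&=0, & f(k(x,y))&=x\ominus y.
\end{aligned}$$

Since $x\ominus x=0$ for numerals, $f$ is well defined on $S\emptyset$. By Theorem 4.2 below, the resulting monad morphism is admissible.

**Proposition 4.1.** *For this $S$, let $TS\to ST$ be any distributive law with $T$ constant-free. Then no term of $ST$ induces $f$ on $ST\emptyset\cong S\emptyset$.*

*Proof.* Suppose $w\in(ST\{b\})_{\mathbf n}$ induces $f$, where $b$ is a variable of sort $\mathbf b$. Put $u=w[k(x,y)/b]\in(ST\{x,y\})_{\mathbf n}$, and let $\rho\colon\{x,y\}\to\{x\}$ identify the two variables. Then

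$$S(T\rho)(u)=w[k(x,x)/b]=w[t/b]=f(t)=0.$$

For any $Z$, the set $(SZ)_{\mathbf n}$ consists of the distinct terms $s^i0$ and $s^iz$. So $0$ is the only element that $S(T\rho)$ sends to $0$, and $u=0$. Substituting $s0$ for $x$ and $0$ for $y$ gives $f(k(s0,0))=0$. But $f(k(s0,0))=s0$. ∎

### 4.2 The abstract case

We return to cocontinuous $\Gamma$ and an arbitrary monad $R$.

**Theorem 4.2.** *Let $S\to R$ be admissible, let $A=S\emptyset$ be the initial $R$-algebra, and let $d$ be a structural law over $R$. The following are equivalent:*

1. *$S\to R_d$ is admissible;*
2. *$A$ has an augmented structure;*
3. *there is a $\Sigma$-morphism $I\to PA$ from some $\Sigma$-algebra $I$ satisfying $E$.*

*The structure in (2) is then unique. These conditions hold whenever $d$ respects $E$.*

*If $\Sigma$ and $G$ preserve strong epimorphisms, they are also equivalent to:*

4. *the unique $\Sigma$-morphism $g\colon\Sigma^*\emptyset\to PA$ coequalises the closed instances $G\Sigma^*\emptyset\rightrightarrows\Sigma^*\emptyset$ of $E$.*

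*Proof.* Transport of structure gives (1)⇒(2). Conversely, let $A'$ be any augmented algebra. The unique $R$-morphism $A\to A'$ is a morphism of augmented algebras by Corollary 3.8 with $Z=\emptyset$, since $\Gamma(\emptyset,A)$ is initial. This proves (2)⇒(1), and also uniqueness.

For (2)⇒(3), take $I=A$. Given (3), initiality yields $\Sigma$-morphisms $A\to I\to PA\to A$. Their composite is the identity, which gives (2). If $d$ respects $E$, then (3) holds with $I=PA$, by Lemma 3.9.

Under (3), the map $g$ factors through $I$, so (4) holds. Conversely, factor $g$ as a strong epimorphism $q\colon\Sigma^*\emptyset\to I$ followed by a monomorphism. Since $\Sigma q$ is a strong epimorphism, $I$ is a subalgebra of $PA$. By (4), the two sides of $E$ in $I$ agree after precomposition with $Gq$. As $Gq$ is epic, $I$ satisfies $E$. ∎

The hypothesis on $R$ is stable under both structural laws satisfying (1) and quotients by benign equations. The two steps may therefore alternate freely, so facts already proved about earlier layers can be used when checking severe equations.

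Condition (3) also allows an invariant of the function being defined. In Example 3.10, take for $I$ the pairs $(x,\;y\mapsto x\cdot y)$.

No effective test can capture these conditions exactly.

**Proposition 4.3.** *Among finite, two-sorted, first-order systems of layered definitions with severe equations, the admissible ones do not form a recursively enumerable set.*

*Proof.* Take $0,s$ as above, and two operations $k,k'\colon\mathbf n^m\to\mathbf b$ with the equation $k(\vec x)=k'(\vec x)$. Define $\mathit{pred}$, $\ominus$, addition and multiplication in successive layers. These respect the equation, because their main arguments have sort $\mathbf n$.

Given polynomials $p_1,p_2$ with natural coefficients, add

$$f(k(\vec x))=s0\ominus\big((p_1\ominus p_2)+(p_2\ominus p_1)\big),\qquad f(k'(\vec x))=0.$$

By Theorem 4.2, the system is admissible iff $p_1=p_2$ has no solution in $\mathbb N^m$. By Matiyasevich's theorem [15], the set of such pairs of polynomials is not recursively enumerable. ∎

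### 4.3 Application: differential λ-calculus

We use the two-sorted syntax of [12, §4.5] in $[\mathbb F,\mathbf{Set}^2]$, where $\mathbb F$ is the category of finite ordinals and all maps. The sorts are $\mathbf s$ for simple terms and $\mathbf m$ for multiterms:

$$e,f,g::=x\mid e\,M\mid\lambda e\mid De\cdot f,\qquad M,N::=0\mid e::M.$$

The severe equations are

$$\text{(E1)}\quad e::f::M=f::e::M,\qquad\qquad\text{(E2)}\quad D(De\cdot f)\cdot g=D(De\cdot g)\cdot f.$$

In $A=S\emptyset$, multiterms are the finite multisets of simple terms.

*First layer.* Four operations are defined by recursion on a multiterm:

$$\begin{aligned}
0+N&=N, & (e::M)+N&=e::(M+N),\\
0\,N&=0, & (e::M)\,N&=(e\,N)::(M\,N),\\
\lambda0&=0, & \lambda(e::M)&=\lambda e::\lambda M,\\
De\cdot0&=0, & De\cdot(f::N)&=(De\cdot f)::(De\cdot N).
\end{aligned}$$

Each arity is the product of the argument sorts, with the recursive argument taken in $X$, and $\Gamma$ is the sum of the four arities.

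Only (E1) needs checking, as $\Gamma(X,Y)$ does not depend on $X_{\mathbf s}$. In each case, its two sides unfold to $u(e)::u(f)::\varphi(M)$ and $u(f)::u(e)::\varphi(M)$ for some $u$. These are equal by (E1), so Theorem 3.6 gives a distributive law.

On $A$, the operation $+$ is multiset union. Its associativity and commutativity are therefore benign, and we impose them.

*Second layer.* Put

$$D0\cdot N=0,\qquad D(e::M)\cdot N=De\cdot N+DM\cdot N.$$

This respects (E1), because $+$ is now associative and commutative. So Theorem 4.2 applies.

On $A$, the multiterm $DM\cdot N$ is the multiset of all $De\cdot f$ with $e\in M$ and $f\in N$. Using (E2), the following equations are therefore benign, and we impose them too:

$$\begin{aligned}
D(M+M')\cdot N&=DM\cdot N+DM'\cdot N,\\
D(DM\cdot N)\cdot N'&=D(DM\cdot N')\cdot N,\\
D(e::0)\cdot(f::0)&=(De\cdot f)::0.
\end{aligned}\tag{5}$$

*Substitution.* The arity is empty at $\mathbf s$, and

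$$\Gamma(X,Y)(n)_{\mathbf m}=\int^p\big(X(p)_{\mathbf s}+X(p)_{\mathbf m}\big)\times Y(n)_{\mathbf m}^{\,p}.$$

The clauses are

$$\begin{aligned}
x_i[\sigma]&=\sigma_i, & (e\,N)[\sigma]&=e[\sigma]\,N[\sigma], & (\lambda e)[\sigma]&=\lambda(e[\sigma^\uparrow]),\\
(De\cdot f)[\sigma]&=D(e[\sigma])\cdot f[\sigma], & 0[\sigma]&=0, & (e::M)[\sigma]&=e[\sigma]+M[\sigma].
\end{aligned}$$

Here $\sigma^\uparrow$ weakens $\sigma$ and sends the new variable to $x_{n+1}::0$. The law respects (E1) by associativity and commutativity of $+$. It respects (E2) by the second equation of (5).

*Partial differentiation.* The variable of differentiation may remain free in the result, so we use a different arity from [12]. It is empty at $\mathbf s$, and

$$\Gamma(X,Y)(n)_{\mathbf m}=\int^p\big(X(p)_{\mathbf s}+X(p)_{\mathbf m}\big)\times\big(n\times Y(n)_{\mathbf m}\big)^p.$$

A call takes a term $t$, a renaming $\rho\colon p\to n$, and a multiterm $v_i$ for each $i\in p$. Write $t'$ for the call. Write $\bar t$ for $t$ renamed along $\rho$, viewed as a singleton multiterm if $t$ is simple. The clauses are

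$$\begin{aligned}
x_i'&=v_i, & (e\,N)'&=e'\,\bar N+(D\bar e\cdot N')\,\bar N, & (\lambda e)'&=\lambda(e'),\\
(De\cdot f)'&=De'\cdot\bar f+D\bar e\cdot f', & 0'&=0, & (e::M)'&=e'+M'.
\end{aligned}$$

Under $\lambda$, we use $\rho+1$, weaken the $v_i$, and assign $0$ to the new variable. The usual $\frac{\partial t}{\partial x}\cdot M$ is the case where $\rho=\mathrm{id}$, and $v$ is $M$ at $x$ and $0$ elsewhere.

Equation (E1) is respected as before. By the first and third equations of (5), the left side of (E2) unfolds to

$$D(De'\cdot\bar f)\cdot\bar g+D(D\bar e\cdot f')\cdot\bar g+D(D\bar e\cdot\bar f)\cdot g'.$$

By the second equation of (5), exchanging $f$ and $g$ fixes the first summand and swaps the other two. So (E2) is respected.

Applying Theorem 4.2 to the last two layers gives the result.

**Corollary 4.4.** *The extended operations, substitution and partial differentiation are uniquely defined on the differential λ-calculus modulo (E1) and (E2). They make it the initial augmented algebra.*

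## 5 From admissible morphisms to distributive laws

The obstruction in §4.1 is that identifying variables can turn an open term into a closed one. We now show that, without this phenomenon, distributive laws cover all admissible morphisms.

**Definition 5.1.** A monad $S$ on a presheaf category is **separated** if the map $S\emptyset\to SX$ is the first injection of a natural decomposition $SX=S\emptyset+S^+X$.

This holds for many-sorted and binding signatures whose equations have the same metavariables on both sides. Indeed, such equations preserve whether a term contains an element of $X$. The differential λ-calculus is an example.

**Theorem 5.2.** *Let $S$ be separated and let $\alpha\colon S\to R$ be admissible. There are a distributive law $TS\to ST$ with $T$ constant-free, and a componentwise surjective, admissible monad morphism $\pi\colon ST\to R$, such that $\pi\circ S\eta^T=\alpha$.*

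*Proof.* Choose a regular cardinal $\nu$ such that $R$ preserves $\nu$-filtered colimits. Put

$$FX=\sum_Q\mathbf C(Q,X)\cdot RQ,$$

where $Q$ ranges over representatives of the $\nu$-presentable objects. The canonical map $F\to R$ is surjective, and it makes each $R$-algebra an $F$-algebra. In particular, $A=S\emptyset\cong R\emptyset$ has a structure $f\colon FA\to A$.

Let $\mathcal M$ consist of the $S$-algebras $M$ with an $F$-algebra structure for which the unique $S$-morphism $A\to M$ is an $F$-morphism. Every $R$-algebra gives an object of $\mathcal M$.

Let $KZ\subseteq FSZ$ be the sum of the components indexed by maps $Q\to SZ$ that do not factor through $A$. By separation, $K$ is a subfunctor and $FSZ=FA+KZ$ naturally. Moreover, $K$ is accessible, being a summand of $FS$, and $K\emptyset=\emptyset$.

For a $K$-algebra $(Z,c)$, define $e_Z\colon FA+KZ\to SZ$ by

$$FA\xrightarrow{f}A\to SZ\qquad\text{and}\qquad KZ\xrightarrow{c}Z\xrightarrow{\eta_Z}SZ.$$

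Then $(SZ,e_Z)\in\mathcal M$, and (L1) holds with $\kappa$ the inclusion. Any $S$-morphism from $SZ$ to an object of $\mathcal M$ restricts to an $F$-morphism on $A$, so (L2) holds too.

Apply Lemma 2.1 over the identity auxiliary monad. It gives a distributive law $TS\to ST$ with $T=K^*$ constant-free, and $STX$ is the free $\mathcal M$-object on $X$.

The functor from $R$-algebras to $\mathcal M$ induces a monad morphism $\pi\colon ST\to R$ whose components preserve the $S$- and $F$-algebra structures. Hence $\pi\circ S\eta^T=\alpha$, and the surjection $F\to R$ factors through $\pi$. Finally, $\pi_\emptyset$ is invertible because $\alpha_\emptyset$ and $(S\eta^T)_\emptyset$ are. ∎

By Proposition 4.1, separation cannot be dropped: a surjection $\pi$ would provide a term inducing the function $f$ of §4.1.

## 6 Conclusion and perspectives

A structural definition that respects the severe equations induces a distributive law, and for tame data it does so only then. Being well defined on the quotient syntax is strictly weaker. It is exactly what admissibility requires, and it admits no complete effective test. For separated basic monads, distributive laws still account for every admissible morphism up to a quotient that leaves the syntax unchanged.

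Three questions remain. We have not combined recursion on several arguments with severe equations. We do not characterise the monads that satisfy the conclusion of Theorem 5.2. Finally, the second problem of [12], on mutually dependent syntax and functions, is not addressed here.

## A Proof of necessity in Theorem 3.6

Assume that the data are tame and that (b) holds. Then every $U$-algebra is solvable.

First let $X$ be a coproduct of representables, and let $Y$ be arbitrary. Put

$$W=X+Y,\qquad N=UW,\qquad A=SN.$$

Let $c$ be the $\Gamma_S$-algebra structure of $N$. Let $\iota\colon X\to N$ and $\iota'\colon Y\to N$ be the restrictions of the unit. By (4), the map

$$v=\langle\mathrm{id},e_N\rangle\circ\eta_N\iota=\langle\eta_N\iota,\;\eta_Nc\circ\Gamma(\iota,A)\rangle$$

makes $A$ an $X$-environment. Let $j=(\eta_N\iota')^\sharp\colon B(X,Y)\to A$.

Since $\bar v$ factors through the $S$-algebra $A$, we have $\bar vl_X=\bar vr_X$. By (3),

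$$j\circ\hat d_{X,Y}\circ\Gamma(l_X,Y)=j\circ\hat d_{X,Y}\circ\Gamma(r_X,Y).\tag{6}$$

We claim that $j$ is monic. By (F2), $N\cong T(\Gamma(N,A)+W)$ as $T$-algebras. Hence $A\cong R(\Gamma(N,A)+W)$ as $R$-algebras. Under the first isomorphism, $\iota$ is a coproduct injection followed by $\eta^T$, so it is monic.

Put $\Phi Z=R(\Gamma(X,Z)+W)$. The environment structure makes $A$ a $\Phi$-algebra, with structure map

$$\theta\colon\Phi A\xrightarrow{R(\Gamma(\iota,A)+W)}R(\Gamma(N,A)+W)\cong A.$$

By tameness, $\theta$ is monic. Moreover, $\Phi$ preserves monomorphisms, since $\Gamma(X,-)$ is a coproduct of functors that do.

By (F2), $B(X,Y)$ is the initial $\Phi$-algebra, and $j$ is its unique morphism to $(A,\theta)$. As $\Phi$ is accessible, its initial chain $(\Phi^i\emptyset)_i$ converges. So $j$ is one of the canonical maps $j_i\colon\Phi^i\emptyset\to A$. These are all monic, by transfinite induction:

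* $j_0\colon\emptyset\to A$ is monic;
* $j_{i+1}=\theta\circ\Phi j_i$ is monic if $j_i$ is;
* at limit ordinals, the colimit of a chain of subpresheaves is a subpresheaf.

We may thus cancel $j$ in (6). So the equation of Definition 3.5 holds whenever $X$ is a coproduct of representables.

Now let $A'$ be any $R$-algebra, and choose an epimorphism $v\colon X\to PA'$ with $X$ such a coproduct. As in the proof of Lemma 3.9, we get $\bar vl_X=\bar vr_X$. This says that the two sides of $E$ in $PA'$ agree after precomposition with $Gv$. Since $Gv$ is epic, $PA'$ satisfies $E$. By Lemma 3.9, $d$ respects $E$. ∎

## B Proof of Theorem 3.12

We apply Lemma 2.1 with $FZ=\Gamma(Z,Z)$ and with $\mathcal M$ the category of augmented algebras. From $SZ\cong Z+\Sigma SZ$ we obtain

$$FSZ=\Gamma(\Sigma SZ,SZ)+KZ.$$

Let $\kappa$ be the second injection. The functor $K$ is accessible, being a summand of $FS$. Also $K\emptyset=\emptyset$, because $\mathit{in}_2\colon X'\to\emptyset+X'$ is invertible.

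Write $SZ$ as the colimit of the chain $W_0=\emptyset$, $W_{i+1}=Z+\Sigma W_i$, with cocone $x_i\colon W_i\to SZ$. Given a $U$-algebra $(Z,c)$, we define maps $\varphi_i\colon\Gamma(W_i,SZ)\to SZ$. The domain of $\varphi_0$ is initial. On

$$\Gamma(W_{i+1},SZ)=\Gamma(\Sigma W_i,SZ)+\Gamma^\circ(Z,\Sigma W_i,SZ),$$

put

$$\varphi_{i+1}=\big[\,d[x_i,\varphi_i],\ \ \eta_Zc\circ\Gamma^\circ(Z,\Sigma x_i,SZ)\,\big].$$

By induction and Lemma 3.3(1), $\varphi_{i+1}$ restricts to $\varphi_i$. Hence there is a unique $e_Z$ with $e_Z\circ\Gamma(x_i,SZ)=\varphi_i$ for all $i$.

Since $\Sigma$ and $\Gamma(-,SZ)$ are finitary, each summand of $FSZ$ is covered by the corresponding summands at finite stages. On the first summand, the formula for $\varphi_{i+1}$ and Lemma 3.3(1) give

$$e_Z\circ\Gamma(a,SZ)=d[\mathrm{id},e_Z].$$

So $(SZ,e_Z)$ is an augmented algebra. On the second summand, the formula gives (L1).

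Let $h\colon SZ\to M$ satisfy the hypothesis of (L2). We show by induction that

$$h\varphi_i=e\circ\Gamma(hx_i,h).$$

The case $i=0$ is trivial. At stage $i+1$, the equation holds on the second summand by the hypothesis on $h$. On the first, the induction hypothesis says that $h$ is a morphism of $W_i$-environments. Lemma 3.3 and the augmented algebra equation for $M$ then give

$$h\circ d[x_i,\varphi_i]=d[\mathrm{id},e]\circ\Gamma(\Sigma(hx_i),h)=e\circ\Gamma(h\circ a\circ\Sigma x_i,\,h),$$

as required. Passing to the colimit yields $he_Z=e\circ Fh$, which is (L2). Lemma 2.1 completes the proof. ∎
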